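\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Connectedness of moduli of sheaves on curves]
{Connectedness of moduli of sheaves on arbitrary projective curves}
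\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Altman, Iarrobino and Kleiman \cite{AIK} proved that the compactified Jacobian
of an integral curve with planar singularities is irreducible, and Rego
\cite{Re} showed that any other singularity makes it reducible. Simpson
\cite{Si} then constructed moduli spaces of semistable sheaves on every
polarized projective scheme. On a reducible or non-reduced curve these spaces
usually have many irreducible components, and the first question about them is
whether they are connected. Positive answers were given by Teixidor i Bigas
\cite{Te} for sheaves of uniform rank on nodal curves, by Melo, Rapagnetta and
Viviani \cite{MRV} for fine compactified Jacobians of reduced planar curves, and
by Chen and Kass \cite{CK} for compactified Jacobians of ribbons. Sheaves on
primitive curves of higher multiplicity were studied by Dr\'ezet \cite{Dr} and
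Savarese \cite{Sa}. As far as we know, the question has remained open in
general. Degeneration from smooth curves does not answer it, since neither the
curve nor the sheaves need be smoothable.

We show here that the answer is negative in general, and that only multiple
rational components can be responsible. Fix any projective curve, any
polarization, any Euler characteristic, and multiplicities along the components
of the curve, with connected support. We prove that \emph{the moduli space is
non-empty and connected if no rational component has multiplicity two or more}.
Nothing is assumed about the singularities, the nilpotent structure or the
characteristic. We also prove that \emph{every compactified Jacobian of a
numerically connected, locally planar curve is non-empty and connected}, whether
or not there are multiple rational components (Theorem~\ref{Main}). On the other
hand, we exhibit \emph{a disconnected moduli space on a nodal curve of genus
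one}, and a connected curve on a smooth surface with disconnected compactified
Jacobian (Theorem~\ref{Example}). We do not obtain a necessary and sufficient
condition when multiple rational components are present.

It follows that the moduli space of one-dimensional semistable sheaves with a
given effective, nef and big determinant is connected on every smooth projective
surface. For sheaves of positive rank, disconnected moduli spaces on surfaces
were found by Coskun, Huizenga and Kopper \cite{CHK}. It also follows that the
moduli spaces of Hitchin pairs of Nitsure \cite{Ni} and Yokogawa \cite{Yo} on a
curve of positive genus are connected for every rank and every twisting bundle.
Nitsure had treated pairs of rank two twisted by a line bundle, and Simpson
\cite{Si} those twisted by the canonical bundle.

We begin with the subsheaves of finite colength of a fixed sheaf, where
stability plays no part. This case implies that any two pure sheaves with the
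same invariants can be joined by families of pure sheaves. Next, we show that an
unstable sheaf can be reassembled, in the opposite order and without splitting,
from its maximal destabilizing subsheaf and the quotient. Langton's elementary
modifications \cite{Lt} then allow us to assign a connected component of the
moduli space to every pure sheaf, in a way which is constant in families. This
comparison of semistable sheaves with all sheaves is in the spirit of Atiyah and
Bott \cite{AB}, but it needs neither smoothness nor a dimension count. The
examples and the applications come last.

\section{Subsheaves of finite colength}

We work over an algebraically closed field $k$. Points are closed points unless
otherwise stated. A \emph{curve} is a projective $k$-scheme $Y$ whose
irreducible components all have dimension one. Nilpotents and embedded points
are allowed. A coherent sheaf on $Y$ is \emph{pure} if it has no non-zero
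subsheaf of finite length.

The following argument is the usual one for Hilbert schemes of points.

\begin{Lem}\label{Colength}
Let $G\neq0$ be a pure sheaf with connected support, and let $l\ge0$. There are
a non-empty connected projective scheme $Q_l$ and a $Q_l$-flat coherent sheaf
$\G_l$ on $Q_l\times Y$ whose fibres are precisely the subsheaves of colength
$l$ of $G$.
\end{Lem}

\begin{proof}
Let $Q_0$ be a point and $\G_0=G$. Define $Q_{l+1}\to Q_l$ to be the relative
Quot scheme of quotients of length one of $\G_l$, and let $\G_{l+1}$ be the
universal kernel. The fibre of $Q_{l+1}$ over a point corresponding to
$G'\subset G$ is $\P(G')$. This scheme maps properly onto the support of $G'$,
which is the support of $G$, and the fibres are projective spaces. Hence it is
non-empty and connected, and so is $Q_{l+1}$, by induction. A composition series
of $G/G'$ shows that every subsheaf $G'$ of finite colength occurs.
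\end{proof}

If $Y$ is integral, any two torsion free sheaves of rank one embed into a common
line bundle, and all such sheaves are stable. The lemma then gives the classical
fact that the compactified Jacobians of $Y$ are connected. For other curves, or
in higher rank, the families $\G_l$ may contain unstable sheaves. Our task will
be to get around these.

\section{Pure sheaves on a curve}

Let $Y$ be a curve, and let $C_1,\dots,C_s$ be its irreducible components with
their reduced structure, with generic points $\eta_1,\dots,\eta_s$. We call
$C_i$ \emph{rational} if its normalization is $\P^1$. We fix an ample line
bundle $H$ on $Y$.

\subsection{Cycles}

The \emph{cycle} of a coherent sheaf $E$ is
\[
[E]:=\sum_i\length(E_{\eta_i})\,C_i,
\]
and we put $[Y]:=[\O_Y]$. The \emph{degree} of a cycle $\gamma=\sum m_iC_i$ is
$\deg\gamma:=\sum m_i\deg H|_{C_i}$. The Grothendieck group of coherent sheaves
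on $Y$ is generated by the sheaves $\O_{C_i}$ and the skyscraper sheaves $k(y)$.
By checking on these generators, we get
\begin{equation}\label{RR}
\chi(E\otimes P)=\chi(E)+\sum_i m_i\deg P|_{C_i}
\end{equation}
for every line bundle $P$ and every $E$ with cycle $\sum m_iC_i$.

\begin{Rem}\label{Lift}
If $T$ is an affine variety, every line bundle on $T\times Y_{\red}$ extends to
$T\times Y$. Indeed, the successive obstructions lie in second cohomology groups
of coherent sheaves on $T\times Y$, and these vanish. In particular, $Y$ carries
line bundles with arbitrary degrees on the $C_i$. By \eqref{RR}, the cycle is
therefore locally constant in flat families.
\end{Rem}

\subsection{Families}

A \emph{family} parametrized by a scheme $T$ of finite type is a $T$-flat
coherent sheaf $\E$ on $T\times Y$ whose fibres $E_t$ are pure. It is
\emph{connected} if $T$ is. Two pure sheaves are \emph{linked} if they can be
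joined by a finite chain of connected families.

\begin{Lem}\label{Filter}
Every pure sheaf has a finite filtration whose successive quotients are torsion
free sheaves of rank one on components $C_i$.
\end{Lem}

\begin{proof}
Choose $i$ with $E_{\eta_i}\neq0$ and a simple submodule of $E_{\eta_i}$. Let
$E'\subset E$ consist of the sections whose germs lie in this submodule at
$\eta_i$ and vanish at the other generic points. Then $E'$ and $E/E'$ are pure,
and $[E']=C_i$. The ideal of $C_i$ annihilates $E'$ generically, hence
everywhere. Now proceed by induction on $\deg[E]$.
\end{proof}

\begin{Prop}\label{Linked}
Let $\gamma\neq0$ be an effective cycle with connected support, and let
$\chi\in\Z$. Pure sheaves with cycle $\gamma$ and Euler characteristic $\chi$
exist, and any two of them are linked.
\end{Prop}

\begin{proof}
An extension of two pure sheaves is linked to their direct sum, by scaling the
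extension class. By Lemma~\ref{Filter}, we only have to consider two direct sums
of torsion free sheaves of rank one on the $C_i$. Write $\gamma=\sum m_iC_i$.
For large $n$, both sums embed into
\[
G:=\bigoplus_i\bigl(H^{\otimes n}|_{C_i}\bigr)^{\oplus m_i},
\]
with the same colength $l=\chi(G)-\chi$. They are linked by
Lemma~\ref{Colength}. That lemma also gives existence, because $l\ge0$ for large
$n$.
\end{proof}

\subsection{Semistability and type}

The \emph{slope} of a pure sheaf $E\neq0$ is $\mu(E):=\chi(E)/\deg[E]$. The
sheaf $E$ is \emph{semistable} if $\mu(F)\le\mu(E)$ for all $0\neq F\subset E$,
and \emph{unstable} otherwise. Semistable sheaves with a fixed Hilbert
polynomial on a polarized projective scheme have a projective moduli space. It
corepresents the functor of flat families, and its points are the S-equivalence
classes (\cite{Si}, and \cite{La} in positive characteristic). By
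Remark~\ref{Lift}, the sheaves with cycle $\gamma$ and Euler characteristic
$\chi$ form an open and closed subscheme $M(Y,\gamma,\chi)$ of such a space. The
spaces $M(Y,[Y],\chi)$ are the \emph{compactified Jacobians} of $Y$.

The \emph{type} of $E$ is
\[
\tau(E):=\max_{0\neq F\subset E}\bigl(\mu(F),\deg[F]\bigr),
\]
where pairs are ordered lexicographically. The maximum is attained by exactly
one subsheaf, the maximal destabilizing subsheaf $A(E)$ (\cite{HL},
Lemma~1.3.5). We put $B(E):=E/A(E)$. For fixed $\gamma$ and $\chi$, we have
\[
\tau(E)\ge\tau_0:=(\chi/\deg\gamma,\ \deg\gamma),
\]
with equality exactly for semistable sheaves. Slopes have denominators at most
$\deg\gamma$, so only finitely many types lie below a given one.

A \emph{destabilizing pair} $(A,B)$ consists of two non-zero pure sheaves such
that $A$ is semistable and $\mu(F)<\mu(A)$ for all $0\neq F\subset B$. If $E$ is
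unstable, then $(A(E),B(E))$ is such a pair.

\section{Extensions}

In this section we give three conditions under which $\Ext^1(A,B)\neq0$. All
extensions are taken in the category of $\O_Y$-modules. Since $Y$ has dimension
one, there is an exact sequence
\begin{equation}\label{LocGlob}
0\to H^1(\sHom(A,B))\to\Ext^1(A,B)\to H^0(\sExt^1(A,B))\to0.
\end{equation}

\subsection{No common component}

The first case is a standard depth computation.

\begin{Prop}\label{Ext1}
Let $A$ and $B$ be pure sheaves whose supports meet but have no component in
common. Then $\Ext^1(A,B)\neq0$.
\end{Prop}

\begin{proof}
The sheaf $\sExt^1(A,B)$ has finite support. By \eqref{LocGlob}, it suffices to
show that its stalk at a point $y$ of both supports is non-zero. The annihilator
of $A_y$ lies in no associated prime of $B_y$, so it contains a $B_y$-regular
element $f\in\m_y$. Then $\Hom(A_y,B_y)=0$ and
\[
\Ext^1(A_y,B_y)\cong\Hom(A_y,B_y/fB_y).
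\]
The last group is non-zero, because $k(y)$ is a quotient of $A_y$ and a
submodule of the non-zero module of finite length $B_y/fB_y$.
\end{proof}

\subsection{A common non-rational component}

A vector bundle on a smooth curve of positive genus cannot have an empty theta
divisor (compare \cite{Ry}). We need this fact for arbitrary curves.

\begin{Lem}\label{Theta}
Let $G$ be a coherent sheaf whose support contains a non-rational component $C$
of $Y$. Then there is a line bundle $P$, of degree zero on every component, such
that $H^0(G\otimes P)$ and $H^1(G\otimes P)$ do not both vanish.
\end{Lem}

\begin{proof}
Assume the contrary. Choose a non-empty affine open subset $T\subset C$
consisting of smooth points of $Y_{\red}$, and a point $o\in T$. The graph
$\Delta$ of the inclusion is a Cartier divisor on $T\times Y_{\red}$. By
Remark~\ref{Lift}, the line bundle $\O(\Delta-T\times\{o\})$ extends to a line
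bundle $\mathcal P$ on $T\times Y$. Let $p$ and $q$ be the projections to $T$
and $Y$. The formula
\[
\lambda(F):=\det Rp_*(q^*F\otimes\mathcal P)
\]
defines a homomorphism from the Grothendieck group of coherent sheaves on $Y$ to
$\Pic(T)$. For $x\in T$, we have $\lambda(k(x))=\O_T(x)$.

Given $x\in T$, let $P_x$ be an extension of $\O_{Y_{\red}}(x-o)$ to $Y$. The
bundle $P_x$ and the fibres of $\mathcal P$ have degree zero on every component.
By our assumption and base change, $\lambda(G)$ and $\lambda(G\otimes P_x)$ are
trivial. Let $m>0$ be the coefficient of $C$ in $[G]$. In the Grothendieck group
we have
\[
G\otimes P_x-G=m\bigl(k(x)-k(o)\bigr),
\]
since both sides are additive in $G$ and agree on the generators. Hence
$\O_T(mx-mo)$ is trivial for every $x\in T$.

Let $\widetilde C\supset T$ be the normalization of $C$. Let
$\Gamma\subset\Pic(\widetilde C)$ be the subgroup generated by $o$ and the
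finitely many points of $\widetilde C\setminus T$. We have shown that
$m\Pic(\widetilde C)\subset\Gamma$. The group $\Pic^0(\widetilde C)$ is
divisible, so it lies in $\Gamma$. A finitely generated divisible abelian group
is trivial. Thus $\widetilde C$ has genus zero, a contradiction.
\end{proof}

\begin{Prop}\label{Ext2}
Let $(A,B)$ be a destabilizing pair whose supports share a non-rational
component. Then $\Ext^1(A,B)\neq0$.
\end{Prop}

\begin{proof}
Put $G:=\sHom(A,B)$. Between two non-zero modules of finite length over a local
ring there is a non-zero homomorphism. So the support of $G$ contains the common
component.

Take $P$ as in Lemma~\ref{Theta}. By \eqref{RR}, tensoring with $P$ preserves
slopes, so $(A,B\otimes P)$ is a destabilizing pair. Therefore
$H^0(G\otimes P)=\Hom(A,B\otimes P)=0$, and hence $H^1(G\otimes P)\neq0$. We
obtain $\chi(G)=\chi(G\otimes P)<0$. Thus $H^1(G)\neq0$, and \eqref{LocGlob}
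gives the assertion.
\end{proof}

\subsection{Planar curves}

The curve $Y$ is \emph{locally planar} if the completed local ring at every
point has the form $k[[u,v]]/(f)$. For such a curve and $i\neq j$, let
$C_i\cdot C_j$ be the length of the scheme $C_i\cap C_j$. If $C_i$ has
multiplicity at least two in $[Y]$ and $I_i$ is its ideal, then $I_i/I_i^2$ is a
line bundle on $C_i$, and we put $C_i\cdot C_i:=-\deg(I_i/I_i^2)$. By
bilinearity, this defines $\alpha\cdot\beta$ for all effective cycles with
$\alpha+\beta\le[Y]$. If $Y$ is a divisor on a smooth surface, it is the usual
intersection number.

We call $Y$ \emph{numerically connected} if $\alpha\cdot\beta>0$ for every
decomposition $[Y]=\alpha+\beta$ into non-zero effective cycles. Such a curve is
connected.

\begin{Prop}\label{Ext3}
Let $Y$ be locally planar, and let $A$ and $B$ be pure sheaves with
$[A]+[B]\le[Y]$. Then $\dim\Ext^1(A,B)\ge[A]\cdot[B]$.
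\end{Prop}

\begin{proof}
By \eqref{LocGlob}, the dimension is at least
\[
e(A,B):=\chi(\sExt^1(A,B))-\chi(\sHom(A,B)).
\]
We show that $e(A,B)=[A]\cdot[B]$.

Fix a point $y$, and write the completed local ring as $R/(f)$ with
$R=k[[u,v]]$. The completed stalks $\widehat A$ and $\widehat B$ are torsion
$R$-modules without non-zero submodules of finite length. Each therefore has a
free resolution of the form $0\to R^n\to R^n$. Let $N$ be an extension of
$\widehat A$ by $\widehat B$ as $R$-modules. At each prime of height one, the
length of $N$ is at most the order of $f$, because $[A]+[B]\le[Y]$. So $fN$ has
finite length, and hence $fN=0$. Consequently, the completed stalks of
$\sHom(A,B)$ and $\sExt^1(A,B)$ are $\Hom_R(\widehat A,\widehat B)$ and
$\Ext^1_R(\widehat A,\widehat B)$, while $\Ext^2_R(\widehat A,\widehat B)=0$.

This has two consequences. First, $e$ is additive for short exact sequences of
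pure sheaves in either variable. Second, $e$ does not change if $A$ or $B$ is
replaced by a subsheaf with quotient $k(y)$. Indeed, by the long exact sequences
over $R$, the change is, up to sign,
\[
\sum_i(-1)^i\dim\Ext^i_R(k,\widehat B)
\qquad\text{or}\qquad
\sum_i(-1)^i\dim\Ext^i_R(\widehat A,k),
\]
and the above resolutions show that both numbers vanish.

A torsion free sheaf of rank one on $C_i$ and the sheaf $\O_{C_i}$ have
isomorphic subsheaves of finite colength. By Lemma~\ref{Filter}, we may thus
assume that $A=\O_{C_i}$ and $B=\O_{C_j}$. If $i\neq j$, then $\sHom(A,B)=0$.
With local equations $g$ and $h$ of the two components, we have
$\Ext^1_R(R/(g),R/(h))=R/(g,h)$, so that $e(A,B)=C_i\cdot C_j$. If $i=j$, then
$\sHom(A,B)=\O_{C_i}$ and $\sExt^1(A,B)$ is the dual of $I_i/I_i^2$, so that
$e(A,B)=C_i\cdot C_i$.
\end{proof}

\section{Lowering the type}

The first three lemmas of this section are the steps of Langton's proof of
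semistable reduction (\cite{Lt}; \cite{HL}, Theorem~2.B.1). We need the
individual steps, and so we recall the arguments.

\begin{Lem}\label{Reverse}
Let $E$ be unstable, $A:=A(E)$ and $B:=B(E)$. Let
\[
0\lra B\lra E'\lra A\lra0
\]
be exact. If the sequence does not split, then $\tau(E')<\tau(E)$. If it splits,
then $\tau(E')=\tau(E)$, and the induced maps $A(E')\to A$ and $B\to B(E')$ are
isomorphisms.
\end{Lem}

\begin{proof}
The sheaf $E'$ is pure. Let $0\neq F\subset E'$. If $F\cap B\neq0$, then
$\mu(F)<\mu(A)$. Otherwise $F$ embeds into $A$, and
$(\mu(F),\deg[F])\le\tau(E)$. Equality holds exactly when $F$ and $A$ have the
same Hilbert polynomial, that is, when $F$ splits the sequence.
\end{proof}

In the rest of this section, $T=\Spec R$ is a smooth connected affine variety of
dimension one.

\begin{Lem}\label{Generic}
Let $\E\neq0$ be a family over $T$. There are a type $\tau_T$ and a subsheaf
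$\A\subset\E$ with $T$-flat quotient such that:
\begin{enumerate}
\item $\tau(E_t)\ge\tau_T$ for all $t$, with equality for all but finitely many
$t$.
\item $A_t=A(E_t)$ whenever $\tau(E_t)=\tau_T$.
\end{enumerate}
\end{Lem}

\begin{proof}
Over a dense open subset of $T$, the sheaves $A(E_t)$ are the fibres of a
subsheaf with flat quotient (\cite{HL}, Theorem~2.3.2). Let $\tau_T$ be their
slope and degree. Extend this subsheaf to $\A\subset\E$ in such a way that
$\E/\A$ has no $R$-torsion. Then $\A$ and $\E/\A$ are flat. So, for every $t$,
the fibre $A_t$ is a subsheaf of $E_t$ with slope and degree $\tau_T$. Both
assertions follow.
\end{proof}

\begin{Lem}\label{Langton}
In the situation of Lemma~\ref{Generic}, suppose that $\tau(E_t)>\tau_T$. After
replacing $T$ by a neighbourhood of $t$, there is a family $\E'$ which agrees
with $\E$ away from $t$ and whose fibre at $t$ is a non-split extension
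\[
0\lra B(E_t)\lra E'_t\lra A(E_t)\lra0.
\]
\end{Lem}

\begin{proof}
We may assume that the ideal of $t$ is generated by an element $\pi\in R$. Put
$\E^0:=\E$, and let $\E^{n+1}$ be the kernel of $\E^n\to B(E^n_t)$. These
sheaves are $T$-flat and agree with $\E$ away from $t$. The inclusions
$\pi\E^{n+1}\subset\pi\E^n\subset\E^{n+1}$ give exact sequences
\[
0\lra B(E^n_t)\lra E^{n+1}_t\lra A(E^n_t)\lra0.
\]
As long as they split, the pair $(A(E^n_t),B(E^n_t))$ keeps its isomorphism
class, by Lemma~\ref{Reverse}. The first one which does not split therefore
proves the lemma.

Suppose that they all split. Then multiplication by $\pi$ induces isomorphisms
$\E^n/\E^{n+1}\to\E^{n+1}/\E^{n+2}$ for all $n$, again by Lemma~\ref{Reverse}.
It follows that $\pi^j(\E/\E^n)=\E^j/\E^n$ for $j\le n$. By the local criterion,
$\E/\E^n$ is flat over $R/(\pi^n)$, with fibre $B(E_t)$. Let $Q\to T$ be the
relative Quot scheme of quotients of $\E$ with the Hilbert polynomial of
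$B(E_t)$. The inclusion of $\Spec R/(\pi^n)$ into $T$ lifts to $Q$ for every
$n$, so the projective morphism $Q\to T$ is surjective. Thus every fibre of $\E$
contains a subsheaf with the Hilbert polynomial of $A(E_t)$. This contradicts
$\tau_T<\tau(E_t)$.
\end{proof}

For families of constant type we shall use the following observation.

\begin{Lem}\label{Spread}
Let $\A$ and $\B$ be families over $T$ with $\Ext^1(A_t,B_t)\neq0$ for all $t$.
For every $t_0\in T$, there is an extension $0\to\B\to\E'\to\A\to0$ whose
restriction to $\{t\}\times Y$ is non-split for all $t$ in a neighbourhood of
$t_0$.
\end{Lem}

\begin{proof}
The $R$-modules $N^i:=\Ext^i_{T\times Y}(\A,\B)$ are finitely generated. Since
$\A$ is flat, we have $\Ext^i_{T\times Y}(\A,B_t)=\Ext^i_Y(A_t,B_t)$. The
sequence $0\to\m_t\otimes\B\to\B\to B_t\to0$ therefore gives an exact sequence
\[
0\lra N^1\otimes k(t)\lra\Ext^1(A_t,B_t)\lra\Tor_1^R(N^2,k(t))\lra0,
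\]
in which the first map is restriction. The last term vanishes for almost all
$t$. Hence the quotient of $N^1$ by its torsion is a projective module of
positive rank. Choose an element of $N^1$ whose image in this projective module
does not vanish at $t_0$. It is non-zero in $N^1\otimes k(t)$ for all $t$ near
$t_0$, so it defines the required extension.
\end{proof}

\section{Connectedness of the moduli space}

\begin{Prop}\label{Criterion}
Let $\gamma\neq0$ be an effective cycle with connected support. Suppose that
$\Ext^1(A,B)\neq0$ for every destabilizing pair with $[A]+[B]=\gamma$. Then
$M(Y,\gamma,\chi)$ is non-empty and connected for every $\chi$.
\end{Prop}

\begin{proof}
Write $M:=M(Y,\gamma,\chi)$. To every pure sheaf $E$ with cycle $\gamma$ and
Euler characteristic $\chi$ we shall assign a connected component $c(E)$ of $M$.
We do so by induction on the type, and prove at the same time:
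\begin{itemize}
\item[$(*_\tau)$] The function $c$ is constant on every connected family all of
whose members have type at most $\tau$.
\end{itemize}
If $E$ is semistable, let $c(E)$ be the component containing its point. A family
of semistable sheaves defines a morphism to $M$, so $(*_{\tau_0})$ holds.

Let $\tau>\tau_0$, and assume that all smaller types have been dealt with. Let
$E$ have type $\tau$. The non-split extensions of $A(E)$ by $B(E)$ form a family
over
\[
\Ext^1(A(E),B(E))\setminus\{0\}.
\]
This variety is non-empty by hypothesis, and it is connected. By
Lemma~\ref{Reverse}, all members of the family have type less than $\tau$. So
$c$ takes a single value on them, and we define $c(E)$ to be this value.

We verify $(*_\tau)$. Any two points of a connected scheme of finite type are
joined by a chain of images of smooth connected affine varieties of dimension
one. Hence it suffices to consider a family $\E$ over such a variety $T$. We use
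the notation of Lemma~\ref{Generic}.

First, suppose that $\tau_T<\tau$. The set $T^0$ of points with $\tau(E_t)<\tau$
has finite complement. By induction, $c(E_t)$ has a constant value $c_0$ on
$T^0$. Let $t\notin T^0$, and take the family $\E'$ of Lemma~\ref{Langton}. In a
neighbourhood of $t$, all its members have type less than $\tau$, so
$c(E'_t)=c_0$. By definition, $c(E_t)=c(E'_t)$.

Next, suppose that $\tau_T=\tau$. Then all fibres have type $\tau$, and the
fibres of $\A$ and $\B:=\E/\A$ are $A(E_t)$ and $B(E_t)$. Given $t_0\in T$, take
the family $\E'$ of Lemma~\ref{Spread}. For $t$ near $t_0$, the sheaf $E'_t$ has
type less than $\tau$, and $c(E_t)=c(E'_t)$ by definition. By induction,
$c(E_t)$ is constant near $t_0$. As $T$ is connected, this proves $(*_\tau)$.

We conclude that $c$ is defined for all pure sheaves with the given invariants,
and that it takes the same value on linked sheaves. By
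Proposition~\ref{Linked}, it takes exactly one value. On the other hand, every
connected component of $M$ is a value of $c$. So $M$ has exactly one connected
component.
\end{proof}

\begin{Thm}\label{Main}
Let $Y$ be a polarized projective curve over an algebraically closed field, and
let $\chi\in\Z$.

{\rm i)} Let $\gamma=\sum m_iC_i\neq0$ be an effective cycle with connected
support, such that $m_i\le1$ whenever $C_i$ is rational. Then
$M(Y,\gamma,\chi)$ is non-empty and connected.

{\rm ii)} If $Y$ is locally planar and numerically connected, then the
compactified Jacobian $M(Y,[Y],\chi)$ is non-empty and connected.
\end{Thm}

\begin{proof}
We check the hypothesis of Proposition~\ref{Criterion}. In i), let $(A,B)$ be a
destabilizing pair with $[A]+[B]=\gamma$. The supports of $A$ and $B$ meet. If
they have no component in common, Proposition~\ref{Ext1} applies. A common
component has multiplicity at least two in $\gamma$, so it is not rational, and
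then Proposition~\ref{Ext2} applies. In ii), we use Proposition~\ref{Ext3}.
\end{proof}

\section{A disconnected moduli space}

The space $M(\P^1,2[\P^1],1)$ is empty, so non-emptiness requires some
hypothesis. We now show that connectedness does, too.

Let $Z$ be the following nodal curve with six smooth rational components. The
components $C_1,D_1,C_2,D_2$ form a cycle, in this order. For $i=1,2$, a further
component $U_i$ meets $C_i$ in one point and meets nothing else. The arithmetic
genus of $Z$ is one. Let $H$ have degree one on $C_1$ and $C_2$, and degree two
on the other components. Put
\[
\gamma:=2C_1+2C_2+D_1+D_2+U_1+U_2.
\]
Then $\deg\gamma=12$, so sheaves with cycle $\gamma$ and $\chi=3$ have slope
$1/4$.

Let $E$ be a pure sheaf on $Z$, let $W$ be a union of components, and let $W'$
be the union of the remaining ones. We write $E^W$ for the largest subsheaf of
$E$ supported on $W$, and put $E_W:=E/E^{W'}$. Both are pure $\O_W$-modules.
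With $K:=E/(E^W\oplus E^{W'})$, we have exact sequences
\begin{equation}\label{Glue}
0\to E^W\to E_W\to K\to0,\qquad 0\to E\to E_W\oplus E_{W'}\to K\to0.
\end{equation}
The sheaf $K$ is a module over the reduced finite scheme $W\cap W'$. Its length
$\epsilon_y$ at a node $y\in W\cap W'$ depends only on $E$ and $y$. It is at
most the smaller of the ranks of $E$ on the two branches at $y$.

\begin{Lem}\label{None}
There is no semistable sheaf of slope $1/4$ with cycle $2C_i+U_i$.
\end{Lem}

\begin{proof}
A pure sheaf $G$ with this cycle is the kernel of a map
$G_{C_i}\oplus G_{U_i}\to K$, where $K$ has length at most one. Write
$G_{C_i}=\O(a)\oplus\O(b)$ with $a\ge b$. If the map to $K$ is non-zero on
$\O(a)$, we can make it zero on $\O(b)$ by changing the splitting with a
homomorphism $\O(b)\to\O(a)$. In either case, a line bundle on $C_i$ is a direct
summand of $G$. Its slope is an integer, whereas a direct summand of a
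semistable sheaf has the slope of that sheaf.
\end{proof}

\begin{Lem}\label{Invariant}
The function $E\mapsto\chi(E^{D_1})$ induces a locally constant function on
$M(Z,\gamma,3)$.
\end{Lem}

\begin{proof}
Let $E$ be semistable with cycle $\gamma$ and $\chi(E)=3$, and let
$W:=C_i\cup U_i$. The cycle $2C_i+U_i$ has degree four, so
\[
\chi(E^W)\le1\le\chi(E_W).
\]
In case of equality on either side, the sheaf concerned would be semistable of
slope $1/4$. By Lemma~\ref{None}, both inequalities are strict. Now \eqref{Glue}
shows that $\epsilon_y=1$ at both nodes $C_i\cap D_1$ and $C_i\cap D_2$. As this
holds for $i=1,2$, we obtain
\begin{equation}\label{Sum}
\chi(E^{D_1})+\chi(E^{D_1'})=\chi(E)-2=1.
\end{equation}

For any $W$, the inequality $\chi(E^W)\ge n$ holds if and only if $E$ has a
subsheaf with Euler characteristic $n$ whose cycle is the part of $\gamma$ on
$W$. In a family, this is a closed condition, by Remark~\ref{Lift} and the
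properness of the relative Quot scheme. So both terms on the left of \eqref{Sum}
are upper semicontinuous. Since their sum is constant, they are locally constant
in families of semistable sheaves. The moduli space corepresents the functor of
such families, and the lemma follows.
\end{proof}

\begin{Thm}\label{Example}
{\rm i)} The moduli space $M(Z,\gamma,3)$ has at least two connected components.

{\rm ii)} There is a connected effective divisor $Y$ on a smooth projective
surface, with a polarization on $Y$, such that $M(Y,[Y],3)$ has at least two
connected components.
\end{Thm}

\begin{proof}
i) Let $F$ be the structure sheaf of the chain $C_1\cup D_2\cup C_2$. Let $G$ be
the line bundle on the chain $U_1\cup C_1\cup D_1\cup C_2\cup U_2$ which has
degree one on $D_1$ and degree zero on the other components. Then
\[
\chi(F)=1,\quad\deg[F]=4,\qquad\chi(G)=2,\quad\deg[G]=8.
\]
To test the semistability of a line bundle $N$ on a chain, it suffices to
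consider the subsheaves $N^W$ for the proper connected subchains $W$. If $W$
meets the rest of the chain in $\delta$ points, then
$\chi(N^W)=1+\deg N|_W-\delta$. For $F$, this number is never positive. For $G$,
it is positive only if $W$ contains $D_1$ and one end of the chain. In that case
it equals one, and $\deg[W]\ge5$. Hence $F$ and $G$ are semistable of slope
$1/4$.

The sheaf $E:=F\oplus G$ thus defines a point of $M(Z,\gamma,3)$, with
$\chi(E^{D_1})=0$. If we interchange $D_1$ and $D_2$ in the construction, we get
a point with $\chi(E^{D_1})=-1$. By Lemma~\ref{Invariant}, the two points lie in
different connected components.

ii) Take two fibres of each ruling of $\P^1\times\P^1$, and blow up a general
point on each of the two fibres of the first ruling. The total transform of the
four fibres is a curve isomorphic to $Z$. Blow up further smooth points of $Z$,
and replace $Z$ by its strict transform, until $\O(Z)$ has negative degree on
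every component of $Z$. Let $Y$ be the divisor $\gamma$ on the resulting
surface, and extend $H$ to $Y$.

Let $E$ be a semistable sheaf on $Y$, and let $J$ be the image of
$E\otimes\O(-Z)\to E$. Then $J\otimes\O(Z)$ is a quotient of $E$. If $J\neq0$,
formula \eqref{RR} gives
\[
\mu(J)>\mu(J\otimes\O(Z))\ge\mu(E),
\]
which is impossible. Hence $E$ is an $\O_Z$-module. The proper morphism
$M(Z,\gamma,3)\to M(Y,[Y],3)$ is therefore bijective, and so it is a
homeomorphism.
\end{proof}

\section{Applications}

\subsection{Primitive multiple curves}

A \emph{primitive multiple curve} is a locally planar curve $Y$ whose reduction
$C$ is smooth and irreducible, with $[Y]=nC$ and $n\ge2$. Ribbons are the case
$n=2$.

\begin{Cor}\label{Primitive}
Let $Y$ be a primitive multiple curve. If $C$ has positive genus, then
$M(Y,rC,\chi)$ is non-empty and connected for all $r\ge1$ and all $\chi$. If $C$
has genus zero, then $M(Y,[Y],\chi)$ is non-empty and connected for
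$C\cdot C>0$, and has at most one point for $C\cdot C\le0$.
\end{Cor}

\begin{proof}
Only the last assertion is not contained in Theorem~\ref{Main}. Let $I$ be the
ideal of $C$, and let $N$ be the dual of $I/I^2$, so that $\deg N\le0$. Let $E$
be a stable sheaf on $Y$. Suppose that $IE\neq0$, and take $j\ge1$ maximal with
$I^jE\neq0$. Then $I^jE$ is an $\O_C$-module, and $I^jE\otimes N^{\otimes j}$ is
a quotient of $E$. This gives the contradiction
\[
\mu(E)\le\mu(I^jE\otimes N^{\otimes j})\le\mu(I^jE)<\mu(E).
\]
So the stable sheaves are the line bundles on $C\cong\P^1$, and there is at most
one of each slope.
\end{proof}

\subsection{The support map}

\begin{Cor}\label{Chow}
Let $X$ be a polarized projective scheme. Let $\gamma\neq0$ be an effective
$1$-cycle on $X$ with connected support and without multiple rational
components. In the moduli space of one-dimensional semistable sheaves on $X$,
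the sheaves with cycle $\gamma$ and any given Euler characteristic form a
non-empty connected closed subset.
\end{Cor}

\begin{proof}
Let $I$ be the ideal of the reduced support of $\gamma$, and let $m$ be the
largest coefficient of $\gamma$. A pure sheaf with cycle $\gamma$ is annihilated
by $I^m$. So the subset is the image of $M(Y,\gamma,\chi)$, where $Y$ is the
curve defined by $I^m$.
\end{proof}

This applies to all connected cycles if $X$ contains no rational curve, for
instance if $X$ is an abelian variety. On surfaces, positivity can replace the
condition on rational curves.

\begin{Cor}
Let $S$ be a polarized smooth projective surface, and let $\Lambda$ be a nef and
big line bundle with a non-zero section. For every $\chi$, the moduli space
$M_S(\Lambda,\chi)$ of one-dimensional semistable sheaves with determinant
$\Lambda$ and Euler characteristic $\chi$ is non-empty and connected. So are all
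fibres of Le Potier's morphism $M_S(\Lambda,\chi)\to|\Lambda|$, which sends a
sheaf to its Fitting support \cite{LP}.
\end{Cor}

\begin{proof}
The fibre over $Y\in|\Lambda|$ is the image of $M(Y,[Y],\chi)$. The curve $Y$ is
numerically connected, by the following argument of Ramanujam \cite{Ra}. Suppose
that $Y=\alpha+\beta$ with non-zero effective divisors and
$\alpha\cdot\beta\le0$. Since $Y$ is nef, both $\alpha^2$ and $\beta^2$ are at
least $-\alpha\cdot\beta$, whence $\alpha^2\beta^2\ge(\alpha\cdot\beta)^2$. As
$Y^2>0$, the Hodge index theorem shows that $\alpha$ and $\beta$ are numerically
proportional to $Y$. The factors are positive, so $\alpha\cdot\beta>0$, a
contradiction.

By Theorem~\ref{Main}, all fibres are non-empty and connected. The morphism is
proper and $|\Lambda|$ is connected, so $M_S(\Lambda,\chi)$ is connected.
\end{proof}

\subsection{Hitchin pairs}

Let $C$ be a smooth connected projective curve, and let $F$ be a vector bundle
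on $C$. An \emph{$F$-twisted Hitchin pair} consists of a vector bundle $E$ and a
homomorphism $\varphi\colon E\to E\otimes F$ whose components in any local frame
of $F$ commute. It is semistable if no $\varphi$-invariant subbundle has larger
slope than $E$.

We recall the spectral description of these pairs (\cite{BNR}; \cite{Si},
Part~II, \S6). Let $X$ be the projective completion of the total space of $F$.
We polarize it by the divisor at infinity plus the pullback of a sufficiently
ample divisor on $C$. Pairs correspond, also in families, to pure
one-dimensional sheaves on $X$ whose support avoids the divisor at infinity, and
the notions of semistability agree. The moduli space $\mathcal M(r,d,F)$ of
semistable pairs of rank $r$ and degree $d$ is thus an open subscheme of a
moduli space of sheaves on $X$. If $F$ is a line bundle, the \emph{Hitchin map}
sends a pair to its characteristic polynomial in
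$\bigoplus_{i=1}^rH^0(C,F^{\otimes i})$.

\begin{Cor}
{\rm i)} If $F$ is a line bundle of positive degree, then every fibre of the
Hitchin map is non-empty and connected.

{\rm ii)} If $C$ has positive genus, then $\mathcal M(r,d,F)$ is non-empty and
connected for every vector bundle $F$. If $C=\P^1$ and $F$ is a line bundle, it
is connected or empty.
\end{Cor}

\begin{proof}
i) A fibre is the image of a compactified Jacobian of the corresponding spectral
curve $Y$ in the total space of $F$. A component $C_i$ of $Y$ of degree $r_i$
over $C$ is itself a spectral curve, cut out by a section of the pullback of
$F^{\otimes r_i}$. Hence $C_i\cdot C_j=r_ir_j\deg F>0$ for all $i$ and $j$. So
$Y$ is numerically connected, and Theorem~\ref{Main} applies.

ii) Identify $C$ with the zero section, and let
$\mathcal N\subset\mathcal M(r,d,F)$ be the set of sheaves with cycle $rC$. If
$C$ has positive genus, then $\mathcal N$ is non-empty and connected, by
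Corollary~\ref{Chow}. If $C=\P^1$ and $F$ is a line bundle, then $\mathcal N$ is
a point for $r=1$, and it is connected or empty for $r\ge2$, by
Corollary~\ref{Primitive}.

It remains to join an arbitrary semistable pair $(E,\varphi)$ to $\mathcal N$.
The pairs $(E,t\varphi)$ define a flat family of sheaves on $X$ over the affine
line. It is semistable for $t\neq0$, and its fibre at $t=0$ is supported on $C$.
By Langton's theorem (\cite{HL}, Theorem~2.B.1), the family has a subsheaf which
agrees with it for $t\neq0$ and has a semistable fibre at $t=0$. This fibre is
again supported on $C$, so it lies in $\mathcal N$. We obtain a morphism from
the affine line to $\mathcal M(r,d,F)$ whose image contains $(E,\varphi)$ and
meets $\mathcal N$.
\end{proof}

\begin{thebibliography}{MRV}

\bibitem[AIK]{AIK} A.~Altman, A.~Iarrobino, S.~Kleiman,
\emph{Irreducibility of the compactified Jacobian},
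in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\bibitem[AB]{AB} M.~F.~Atiyah, R.~Bott,
\emph{The Yang--Mills equations over Riemann surfaces},
Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem[BNR]{BNR} A.~Beauville, M.~S.~Narasimhan, S.~Ramanan,
\emph{Spectral curves and the generalised theta divisor},
J. Reine Angew. Math. \textbf{398} (1989).

\bibitem[CK]{CK} D.~Chen, J.~L.~Kass,
\emph{Moduli of generalized line bundles on a ribbon},
J. Pure Appl. Algebra \textbf{220} (2016).

\bibitem[CHK]{CHK} I.~Coskun, J.~Huizenga, J.~Kopper,
\emph{Disconnected moduli spaces of stable bundles on surfaces},
Bull. London Math. Soc. \textbf{54} (2022).

\bibitem[Dr]{Dr} J.-M.~Dr\'ezet,
\emph{Faisceaux coh\'erents sur les courbes multiples},
Collect. Math. \textbf{57} (2006).

\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn,
\emph{The geometry of moduli spaces of sheaves},
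second edition, Cambridge University Press, 2010.

\bibitem[La]{La} A.~Langer,
\emph{Moduli spaces of sheaves in mixed characteristic},
Duke Math. J. \textbf{124} (2004).

\bibitem[Lt]{Lt} S.~G.~Langton,
\emph{Valuative criteria for families of vector bundles on algebraic varieties},
Ann. of Math. \textbf{101} (1975).

\bibitem[LP]{LP} J.~Le Potier,
\emph{Faisceaux semi-stables de dimension $1$ sur le plan projectif},
Rev. Roumaine Math. Pures Appl. \textbf{38} (1993).

\bibitem[MRV]{MRV} M.~Melo, A.~Rapagnetta, F.~Viviani,
\emph{Fine compactified Jacobians of reduced curves},
Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[Ni]{Ni} N.~Nitsure,
\emph{Moduli space of semistable pairs on a curve},
Proc. London Math. Soc. \textbf{62} (1991).

\bibitem[Ra]{Ra} C.~P.~Ramanujam,
\emph{Remarks on the Kodaira vanishing theorem},
J. Indian Math. Soc. \textbf{36} (1972).

\bibitem[Ry]{Ry} M.~Raynaud,
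\emph{Sections des fibr\'es vectoriels sur une courbe},
Bull. Soc. Math. France \textbf{110} (1982).

\bibitem[Re]{Re} C.~J.~Rego,
\emph{The compactified Jacobian},
Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980).

\bibitem[Sa]{Sa} M.~Savarese,
\emph{Generalized line bundles on primitive multiple curves and their moduli},
preprint, 2019.

\bibitem[Si]{Si} C.~T.~Simpson,
\emph{Moduli of representations of the fundamental group of a smooth projective
variety I, II},
Publ. Math. IH\'ES \textbf{79} and \textbf{80} (1994).

\bibitem[Te]{Te} M.~Teixidor i Bigas,
\emph{Moduli spaces of vector bundles on reducible curves},
Amer. J. Math. \textbf{117} (1995).

\bibitem[Yo]{Yo} K.~Yokogawa,
\emph{Moduli of stable pairs},
J. Math. Kyoto Univ. \textbf{31} (1991).

\end{thebibliography}
\end{document}
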